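# The conjugacy problem for free $k$-braid groups is undecidable for $k\ge4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manturov's groups $G_n^k$ are the targets of invariants of braids and other motions of $n$ particles. Closed motions give conjugacy classes. We prove that there is a constant $n_0$ such that the conjugacy problem in $G_n^k$ is undecidable for all $k\ge4$ and $n\ge k+n_0$. In these groups the minimal length of a conjugacy class is not computable either.

## 1. Introduction

Let $S$ be a set with $n>k$ elements. The *free $k$-braid group* $G_n^k=G_S^k$ has one generator $a_m$ for each $k$-subset $m\subset S$, and the following relations.

- **(R1)** $a_m^2=1$.
- **(R2)** $a_ma_{m'}=a_{m'}a_m$ if $|m\cap m'|\le k-2$. Such generators are called *far*.
- **(R3)** For each $(k+1)$-subset $T\subset S$, the product of the $k+1$ generators $a_m$ with $m\subset T$, in any order, has square $1$.

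Manturov [M1] introduced these groups to record the collinear triples ($k=3$), concyclic quadruples ($k=4$) and similar events of a motion. Their conjugacy classes are the *closed free $k$-braids*. The *complexity* of a class is the least length of a word representing one of its elements. The programme of [M1] is to recognise free $k$-braids and their closures by minimal representatives, or "pictures", and to use complexity to bound geometric quantities. In [M2], solving the word and conjugacy problems for $G_n^k$ is described as "extremely important".

### Previous results

To my knowledge, all previous results on these two problems are positive and concern small parameters.

- For $k=2$ both problems are solvable by minimal representatives, and $G_n^2$ is commensurable with a Coxeter group [M1, M2].
- The group $G_4^3$ is commensurable with a braid group of the projective plane, which solves its word problem [M3].
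- Fedoseev, Karpov and Manturov [FKM] gave algorithms for conjugacy in $G_4^3$ (outside a free normal subgroup) and for the word problem in $G_5^4$.

See [MFKN] for a survey.

### New results

**Theorem A.** *There is an integer $n_0$ such that, for all $k\ge4$ and $n\ge k+n_0$, the conjugacy problem in $G_n^k$ is undecidable. More precisely, there is a fixed $U\in G_n^k$ such that no algorithm decides whether a given word represents a conjugate of $U$.*

**Corollary B.** *For these $n$ and $k$:*

1. *The complexity of a closed free $k$-braid is not computable, so no algorithm finds minimal representatives.*
2. *Closed free $k$-braids have no computable complete invariant with values in finite graphs, or in any other set with decidable equality.*
3. *The group $G_n^k$ is not CAT(0), not biautomatic and not conjugacy separable.*

Thus the classification that works for $k=2$ cannot be extended to any $k\ge4$. The case $k=3$ and the general word problem are not settled here. I have not estimated $n_0$.

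### Method

The first step is to choose a finitely generated braid subgroup $H$ with undecidable membership (§2). We then add auxiliary points so that forbidding certain triples to become collinear allows only the braids in $H$ (§3). Next we write down elements of $G_n^k$ that record a braid together with the forbidden triples (§4). The main step (§5) shows that an arbitrary conjugator, which need not come from any motion, still obeys the prohibitions.

Reducing conjugacy to membership in a fibre product goes back to Mihailova [Mih] and Miller [Mil]. Section 3 is in the spirit of Mnëv's universality theorem [Mn]. The parity indices in §5 are those of Manturov and Nikonov [MN].

Besides the Novikov–Boone theorem, the Artin action and basic Bass–Serre theory, we use two published results.

**Fact 1** ([M2, Corollary 1], from Tits' theorem on Coxeter groups). Every word in the generators of $G_n^2$ can be transformed into a shortest word for the same element using only far commutations, reversals $a_{ij}a_{il}a_{jl}\to a_{jl}a_{il}a_{ij}$, and deletions of subwords $a_{ij}a_{ij}$.

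**Fact 2** ([KSS, Theorem B]). In a free group $F$ of finite rank at least $2$, the elements whose conjugacy class has trivial stabiliser in $\operatorname{Out}(F)$ have asymptotic density $1$ in balls.

For disjoint $I,S'\subset S$ there is a *restriction homomorphism*
$$\operatorname{res}_{I,S'}\colon G_S^k\to G_{S'}^{k-|I|}.$$
It sends $a_{I\cup m}$ to $a_m$ for $m\subset S'$ and sends all other generators to $1$. It is a composite of the forgetting and deletion maps of [M1]. We often write sets of indices by juxtaposition.

## 2. A subgroup of a braid group

Let $D$ be a disc with two interior points $A,B$. Let $\mathcal B$ be the fundamental group of the space of ordered pairs $(p,q)$ of distinct points of $\operatorname{int}D\setminus\{A,B\}$. Following $p$ and $q$ separately gives a homomorphism
$$\rho=(\rho_p,\rho_q)\colon\mathcal B\to F_2\times F_2 .$$

**Proposition 2.1.** *There is a finitely generated subgroup $H\le\mathcal B$ that contains $\ker\rho$ and has undecidable membership problem.*

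For undecidable membership in braid groups and related groups, see [Mak] and the recent preprint [MP]. We need the additional property $\ker\rho\le H$, so we give a proof.

*Proof.* Number the strands $A,q,B,p$ as $1,2,3,4$. Then $\mathcal B$ is a subgroup of the pure braid group on four strands, and
$$\mathcal B=X\rtimes\langle\sigma_1^2,\sigma_2^2\rangle .$$
Here $X=\ker\rho_q$ is free on the standard loops $x_1,x_2,x_3$ of $p$ around $A,q,B$. The elements $\sigma_1^2,\sigma_2^2$ are killed by $\rho_p$ and are mapped to a free basis by $\rho_q$. By the Artin action, $\sigma_1^2$ centralises $x_3$ and normalises $\langle x_1,x_2\rangle$, while $\sigma_2^2$ centralises $x_1$ and normalises $\langle x_2,x_3\rangle$.

Put
$$\Lambda=\langle x_1,x_2,x_3\mid x_1^3,\ x_2,\ x_3^3\rangle\cong\mathbb Z/3*\mathbb Z/3 .$$
Let $\pi\colon\mathcal B\to\Lambda$ be $\rho_p$ followed by the natural quotient, and let $Z=X\cap\ker\pi$. Then $Z$ is normal in $\mathcal B$ and contains $\ker\rho$.

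The group $Z$ is the fundamental group of the Cayley graph of $\Lambda$. This graph is a tree of triangles with an $x_2$-loop at each vertex. Call a word *normal* if it alternates between letters $x_1^{\pm1}$ and $x_3^{\pm1}$. Let $Z_R$ be the fundamental group of the subgraph spanned by the ball of radius $R$. It is generated by the elements
$$fx_2f^{-1}\quad(|f|\le R),\qquad fx_i^3f^{-1}\quad(|f|<R,\ i=1,3),\tag{1}$$
with $f$ normal.

Conjugation by any power of $\sigma_1^2$ fixes $x_3$-edges. It replaces each $x_1$- or $x_2$-edge by a path with the same ends whose vertices lie in one triangle. So it maps $Z_R$ into $Z_{R+1}$. The same holds for powers of $\sigma_2^2$. Hence the elements $t_j=\sigma_2^{2j}\sigma_1^2\sigma_2^{-2j}$ satisfy
$$t_j^{-1}Z_Rt_j\subset Z_{R+3}\qquad\text{for all }j\text{ and }R.$$

List the normal words of length at most $4$ as $f_1,\dots,f_s$. Put $g_j=f_jt_j$ and $H_0=\langle Z_4,g_1,\dots,g_s\rangle$.

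We show by induction that $Z_R\le H_0$ for all $R$. Let $R\ge5$, and let $z$ be a generator (1) not in $Z_{R-1}$. Its word $f$ begins with some $f_j$ of length $4$. Then $f_j^{-1}zf_j\in Z_{R-4}$, so $g_j^{-1}zg_j\in Z_{R-1}$. This completes the induction, and $Z\le H_0$.

The elements $\rho_q(g_j)$ freely generate a free group, so $H_0\cap X=Z$. Also $\pi(H_0)=\Lambda$.

The group $\Lambda$ has finite-index free subgroups of arbitrarily large rank. Choose one, $\Lambda_0$, together with a finitely normally generated subgroup $M\trianglelefteq\Lambda_0$ such that $\Lambda_0/M$ has undecidable word problem. Put
$$H_1=H_0\cap\pi^{-1}(\Lambda_0),\qquad H=(X\cap\pi^{-1}(M))\,H_1 .$$
The group $H_1$ is finitely generated, contains $Z$, and maps onto $\Lambda_0$. So $H$ is generated by $H_1$ and lifts to $X$ of finitely many normal generators of $M$. Finally, $H\cap X=X\cap\pi^{-1}(M)$, so membership in $H$ is undecidable. ∎

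Fix this $H$. We will prove the following statement.

**Theorem C.** *There is $n_0$ such that, for all $k\ge4$ and $n\ge k+n_0$, there is a computable map $\beta\mapsto U_\beta$ from $\mathcal B$ to $G_n^k$ with*
$$U_\beta\text{ conjugate to }U_{\beta'}\iff\beta^{-1}\beta'\in H .$$

## 3. Encoding $H$ by forbidden collinearities

A point $y$ is given by a nonzero vector $v_y=(\xi_y,\eta_y,h_y)\in\mathbb R^3$, which also determines a point of $S^2$. We call $h_y$ its *height*. Put $v_A=(1,0,0)$ and $v_B=(0,1,0)$. Then
$$\det(A,B,y)=h_y,\quad \det(A,y,z)=\eta_yh_z-\eta_zh_y,\quad \det(B,y,z)=\xi_zh_y-\xi_yh_z.\tag{2}$$

Realise $D$ as a closed disc in $S^2$ containing $A,B$ in its interior, with $D\cap(-D)=\emptyset$. Fix a point $x\notin\pm D$. Choose $x$ and the base positions of $p,q$ generically.

The points $\pm A,\pm B$ cut the equator $h=0$ into four arcs. Label them by
$$\kappa=(\kappa_A,\kappa_B)=(\operatorname{sgn}\eta,\,-\operatorname{sgn}\xi).$$
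Let $L$ be the free product of four groups $\langle e_\kappa\rangle$ of order two. Recording the arcs crossed by a loop embeds $\pi_1(S^2\setminus\{\pm A,\pm B\})$ in $L$. It therefore embeds the free factor $\pi_1(D\setminus\{A,B\})$. From now on $\rho_p$ and $\rho_q$ take values in $L$.

A configuration is *generic* if any three of its vectors are independent. A piecewise linear motion is *generic* if it has finitely many nongeneric moments, all interior, and at each of them exactly one determinant vanishes and changes sign.

Let $\Omega$ be a finite wedge of circles with base point $\omega_0$. Choose maps $v_p,v_q\colon\Omega\to\mathbb R^3\setminus0$ whose restrictions to the circles represent generators of $H$. By general position, their six coordinate functions have finite, pairwise disjoint zero sets that miss $\omega_0$, and they change sign at each zero. Choose small disjoint closed discs $\Delta_A,\Delta_B\subset\operatorname{int}D$ around $A,B$ that $p$ and $q$ avoid.

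### Mechanisms and runs

A *mechanism* is a finite set $Y\supset\{p,q\}$ with maps $v_y\colon\Omega\to\mathbb R^3\setminus0$ for $y\in Y$. Put $P=Y\cup\{A,B\}$. We require each circle of $\Omega$ to give a generic motion of $P\cup\{x\}$, with $A,B,x$ fixed, in which $(p,q)$ avoids $\Delta_A\cup\Delta_B$ and traces the chosen generator of $H$.

Write $[ijl]$ for the sign of $\det(i,j,l)$ at $\omega_0$. A triple in $P$ is *frozen* if its determinant has no zero on $\Omega$.

A *state* is a vector $s\in\{\pm1\}^Y$. A *run* is a finite sequence of states starting at $([ABy])_{y\in Y}$. Each step changes one coordinate $s_y$, where $ABy$ is not frozen, and carries a label $\kappa=(\kappa_A,\kappa_B)$ such that
$$s_z\,[iyz]=\kappa_i\qquad\text{whenever } i\in\{A,B\},\ z\in Y\setminus\{y\},\text{ and } iyz\text{ is frozen}.\tag{3}$$
A run is *closed* if it ends at its initial state. Its *output* is an element of $L\times L$. The first coordinate is the product of the $e_\kappa$ over the steps changing $s_p$, and the second is the same product for $s_q$.

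**Lemma 3.1.** *Let $i\in\{A,B\}$ and $y_1,y_2,y_3\in Y$, and suppose that $iy_1y_2$, $iy_2y_3$ and $iy_3y_1$ are frozen. Suppose that $\sum_j\lambda_jv_{y_j}\in\mathbb Rv_i$ at some point of $\Omega$, with all $\lambda_j\ne0$. Then no state of a run satisfies*
$$(s_{y_1},s_{y_2},s_{y_3})=\pm(\operatorname{sgn}\lambda_1,\operatorname{sgn}\lambda_2,\operatorname{sgn}\lambda_3).$$

*Proof.* Up to scale, the unique linear relation modulo $v_i$ has coefficients $\det(i,y_2,y_3)$, $\det(i,y_3,y_1)$, $\det(i,y_1,y_2)$. So we must show that
$$s_{y_1}[iy_2y_3],\qquad s_{y_2}[iy_3y_1],\qquad s_{y_3}[iy_1y_2]$$
are never all equal. For the initial state, take heights in the relation at $\omega_0$. At a step changing $s_{y_1}$, rule (3) gives $s_{y_2}[iy_1y_2]=s_{y_3}[iy_1y_3]$. This says that the second and third signs are opposite. Steps changing $s_{y_2}$ or $s_{y_3}$ are symmetric. ∎

**Proposition 3.2.** *There is a mechanism with the following properties.*

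- **(M1)** *Each point of $Y\setminus\{p,q\}$ stays in the interior of $\Delta_A$ or of $\Delta_B$.*
- **(M2)** *Some triple $ABo$ is frozen. The graph on $Y$ that joins $y$ to $z$ when $Ayz$ or $Byz$ is frozen is connected.*
- **(M3)** *For $y\in\{p,q\}$ and $i\in\{A,B\}$ there is $y^i\in Y$ with $iyy^i$ frozen.*
- **(M4)** *The output of every closed run lies in $\rho(H)$.*

*Proof.* We construct continuous maps $v_y$ and perturb them at the end to make the motions generic. A sufficiently small perturbation keeps frozen triples frozen with the same signs, and preserves the sign of each nonzero $h_y(\omega_0)$. So all our uses of Lemma 3.1 remain valid. The formulas below refer to the unperturbed maps.

Let $N$ be a large number, chosen last. Call an auxiliary point *main* if its coordinate $\eta$ is the constant $N^2$. One main point is $o=(0,N^2,h_o)$, where the constant $h_o>0$ exceeds the heights of all other main points. Then $ABo$ is frozen, and $s_o=1$ throughout every run.

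**Step 1: implications.** Let $y,z\neq o$ be main points with $h_y<h_z$ everywhere. Modulo $v_A$, the vectors $v_y,v_z,v_o$ are pairwise independent, and $v_z$ is a positive combination of the other two. By Lemma 3.1,
$$s_y\le s_z\quad\text{in every state of every run.}\tag{4}$$

**Step 2: clauses.** Let $y_1,\dots,y_r\ne o$ be main points and let $\varepsilon_j=\pm1$. Suppose that the functions $\varphi_j=\varepsilon_jh_{y_j}$ satisfy $\max_j\varphi_j>0$ everywhere. We claim that, by adding main points, we can force every state of every run to satisfy
$$\varepsilon_js_{y_j}=1\quad\text{for some }j.\tag{5}$$

First let $r=3$. Smaller values of $r$ follow by repeating a term. Put $\varpi=e^{2\pi\sqrt{-1}/3}$ and $\varphi_j^+=\max(\varphi_j,0)$. There is a continuous $\zeta_0\colon\Omega\to\mathbb C$ with
$$\operatorname{Im}(\zeta_0\varpi^j)=\frac{\varphi_j^+}{\varphi_1^++\varphi_2^++\varphi_3^+}-\frac13\qquad(j=1,2,3),$$
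because the right sides sum to zero. Since $\Omega$ is one-dimensional, there is a continuous, nowhere zero $\zeta$ with $|\zeta-\zeta_0|<1/3$. Then $\operatorname{Im}(\zeta\varpi^j)<0$ wherever $\varphi_j\le0$.

Consequently there are positive continuous functions $\lambda_j$ with
$$\lambda_j\operatorname{Im}(\zeta\varpi^j)<\varphi_j .$$
Indeed, suitable constants work locally, and they can be patched by a partition of unity. Add main points $z_1,z_2,z_3$ with
$$\xi_{z_j}+\sqrt{-1}\,h_{z_j}=\varepsilon_j\lambda_j\zeta\varpi^j .$$
Modulo $v_B$ they are pairwise independent and satisfy $\sum_j\varepsilon_j\lambda_j^{-1}v_{z_j}=0$. By Lemma 3.1, every state has $\varepsilon_js_{z_j}=1$ for some $j$. Since $\varepsilon_jh_{z_j}<\varepsilon_jh_{y_j}$, (4) gives $\varepsilon_js_{y_j}=1$.

For $r>3$, add a main point $z$ with $\xi_z=0$ and
$$h_z=\max(\varphi_1,\varphi_2)-\max(\varphi_3,\dots,\varphi_r).$$
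Both $\max(\varphi_1,\varphi_2,-h_z)$ and $\max(h_z,\varphi_3,\dots,\varphi_r)$ are positive everywhere. Enforce these two shorter clauses by induction. Together they imply (5).

**Step 3: the mechanism.** Give $\Omega$ a path metric $d$. Let $\mathcal Z$ be the set of zeros of the six coordinates of $v_p,v_q$. Choose $\theta>0$ so that distinct points of $\mathcal Z\cup\{\omega_0\}$ are more than $10\theta$ apart. For $y=p,q$ add the points
$$\begin{aligned}
y^A&=(N,\,-h_y,\,\eta_y), & y^{A\pm}&=(N,\,N^2,\,\eta_y\pm\delta),\\
y^B&=(-h_y,\,N^2,\,\xi_y), & y^{\pm}&=(\xi_y\mp\delta h_y,\,N^2,\,h_y\pm\delta\xi_y).
\end{aligned}$$
Choose $\delta>0$ so small that $h_y\pm\delta\xi_y$ has the sign of $h_y$ at distance at least $\theta$ from the zeros of $h_y$. Require likewise that $\eta_y\pm\delta$ has the sign of $\eta_y$ at distance at least $\theta$ from the zeros of $\eta_y$.

By (2),
$$\det(A,y,y^A)=\eta_y^2+h_y^2>0,\qquad \det(B,y,y^B)=-\xi_y^2-h_y^2<0 .$$
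This gives (M3). It also shows that a step changing $s_y$ has label
$$\kappa=(s_{y^A},\,-s_{y^B}).\tag{6}$$

Modulo $v_B$, the point $y$ is the midpoint of $y^+,y^-$, and $y^A$ is the midpoint of $y^{A+},y^{A-}$. In each case the three vectors are pairwise independent. So Lemma 3.1 gives
$$s_{y^+}=s_{y^-}\ \Rightarrow\ s_y=s_{y^+},\qquad s_{y^{A+}}=s_{y^{A-}}\ \Rightarrow\ s_{y^A}=s_{y^{A+}}.\tag{7}$$

Next add finitely many *bump points* $(0,N^2,\theta-d(\cdot,c))$, with centres $c\in\Omega$. Choose them so that at least two have positive height at each point of $\Omega$.

Let $Y_0$ consist of the bump points and the points $y^B,y^\pm,y^{A\pm}$. Using Step 2, enforce (5) for every $\varepsilon\in\{\pm1\}^{Y_0}$ such that $\max_{z\in Y_0}\varepsilon_zh_z>0$ everywhere. This completes the list of points.

No height depends on $N$, and all $\xi$-coordinates are $O(N)$. As $N\to\infty$, the main points tend uniformly to $B$, and $p^A,q^A$ tend uniformly to $A$. This gives (M1). In the graph of (M2), the point $o$ is adjacent to every other main point, and $y$ is adjacent to $y^A$ and $y^B$. This gives (M2).

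**Step 4: proof of (M4).** Every state $s$ of a run has a *witness*, meaning a point $\omega\in\Omega$ with
$$s_zh_z(\omega)\ge0\quad\text{for all }z\in Y_0 .$$
Otherwise the clause with $\varepsilon=-s|_{Y_0}$ would have been enforced, and $s$ violates it.

Witnesses $\omega,\omega'$ of consecutive states are at distance at most $2\theta$. To see this, take two bump points of positive height at $\omega$. Both have sign $+1$ in the first state. At least one still has sign $+1$ in the second, so its height at $\omega'$ is nonnegative.

Call $y,y^A,y^B$, for $y=p,q$, the *data points*. Their heights are the six coordinates of $v_p,v_q$. By (7) and the choice of $\delta$, a data point $z$ satisfies $s_z=\operatorname{sgn}h_z(\omega)$ unless $\omega$ is within $\theta$ of a zero of $h_z$. There is at most one such exception. Moving to the appropriate side of that zero, we find $\tilde\omega\notin\mathcal Z$ within $2\theta$ of $\omega$ such that
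$$s_z=\operatorname{sgn}h_z(\tilde\omega)\quad\text{for all six data points }z.$$
For the first and last states of a closed run, take $\omega=\tilde\omega=\omega_0$.

Join consecutive points $\tilde\omega$ by shortest paths. This gives a loop $\gamma$ in $\Omega$. Each path has length at most $6\theta$, so it meets $\mathcal Z$ at most once. Hence, for $y=p,q$, it crosses a zero of $h_y$ exactly when the step changes $s_y$. By (6), the label of that step is the label of the equatorial arc crossed by $y$. So the output is $\rho$ of the braid traced along $\gamma$, and this braid lies in $H$. ∎

## 4. The elements $U_\beta$

Fix the mechanism, and let $\mathcal F$ be its set of frozen triples. Let $k\ge4$. Take the index set
$$S=P\ \sqcup\ \{x,0\}\ \sqcup\ O\ \sqcup\ \{w_J:J\in\mathcal F\},\qquad |O|=k-4 .$$
Then $|S|=k+n_0$, where $n_0=|P|+|\mathcal F|-2$ does not depend on $k$. For larger $n$, the group $G_S^k$ is a retract of $G_n^k$. Two elements of a retract are conjugate in it exactly when they are conjugate in the whole group. So it suffices to work in $G=G_S^k$.

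Put $Q=O\cup\{x,0\}$. For pairs $ij$ and triples $J$ in $P$, define
$$r_{ij}=a_{ij\cup Q},\qquad E_J=\prod_{u\in Q}a_{J\cup(Q\setminus u)},\qquad \tau=\prod_{J\in\mathcal F}a_{J\cup O\cup w_J},$$
with the products taken in any fixed order. Relation (R2) gives three commutation rules:

- $r_{ij}$ commutes with $r_{i'j'}$ if the two pairs are disjoint.
- $E_J$ commutes with $r_{ij}$ if $ij\not\subset J$.
- $\tau$ commutes with every $r_{ij}$, and with $E_J$ for every $J\notin\mathcal F$.

The existence of $\tau$ is where $k\ge4$ is needed.

Let $b$ be the product, in any order, of the three $r_{ij}$ with $ij\subset J$. Relation (R3) for the set $J\cup Q$ gives
$$E_J^{\pm1}\,b=b^{-1}E_J^{\mp1}.\tag{8}$$

Consider a generic configuration and a loop $\ell$ based at $x$ in $S^2\setminus\{\pm v_i:i\in P\}$. Put $\ell$ in general position, and write the letter $r_{ij}$ whenever it crosses the great circle through $i$ and $j$. Call the product $r(\ell)$. Away from the points $\pm v_i$, circles through a common point have pairwise disjoint index pairs. Hence $r(\ell)$ depends only on the homotopy class of $\ell$.

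Now use the configuration at $\omega_0$, and let
$$\Sigma=S^2\setminus\pm\bigl(\operatorname{int}\Delta_A\cup\operatorname{int}\Delta_B\cup\{p,q\}\bigr).$$
A braid $\beta\in\mathcal B$ can be represented by a motion avoiding the two discs. Moving $\pm p,\pm q$ along it carries $\ell\in\pi_1(\Sigma,x)$ to a loop $\ell^\beta$. This defines a right action of $\mathcal B$.

A *lift* of $\beta$ is a generic closed motion $\gamma$ of $P\cup\{x\}$ in which $A,B,x$ are fixed, the auxiliary points stay inside the discs, and $(p,q)$ traces $\beta$ outside the discs. Every $\beta$ has a lift with the auxiliary points at rest. Every $\beta\in H$ has a lift given by the mechanism, in which no frozen triple becomes dependent.

Define a word $c(\gamma)$ by following $\gamma$. Write $r_{ij}$ when $i,j,x$ become dependent, and $E_J$ when a triple $J\subset P$ becomes dependent.

**Lemma 4.1.** *If $\gamma$ is a lift of $\beta$, then $c(\gamma)^{-1}r(\ell)\,c(\gamma)=r(\ell^\beta)$.*

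*Proof.* Carry $\ell$ along the motion. Near any moment it can be represented by a fixed loop in general position. So $r(\ell)$ changes only at nongeneric moments.

When the circle $ij$ passes over $x$, the element $r(\ell)$ is conjugated by $r_{ij}$.

When $J=ijl$ becomes dependent, the circles $ij,il,jl$ coincide. The loop crosses this common circle an even number of times. Just before that moment, therefore,
$$r(\ell)=f_0b_1f_1\cdots b_{2t}f_{2t}.$$
Here each $b_\nu$ is a product of $r_{ij},r_{il},r_{jl}$ in some order, and each $f_\nu$ commutes with $E_J$.

Just after that moment, each $b_\nu$ is reversed. Indeed, a point $v=\lambda v_i+\lambda'v_j$ of the circle $ij$ satisfies
$$\det(v_i,v,v_l)=\lambda'\det(v_i,v_j,v_l).$$
So the crossing with $ij$ moves to the other side of the circle $il$, and likewise for the other pairs. By (8), the new word equals $E_J^{-1}r(\ell)E_J$. ∎

### Choice of the loop

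Let $\nu_A(\ell)$ and $\nu_B(\ell)$ be the winding numbers of $\ell$ about the axes $\mathbb Rv_A$ and $\mathbb Rv_B$. They are invariant under $\mathcal B$. We choose $\ell\in\pi_1(\Sigma,x)$ with two properties.

- **(L1)** Both $\nu_A(\ell)$ and $\nu_B(\ell)$ are nonzero.
- **(L2)** For $y=p,q$, the conjugacy class of $\ell$ in $\pi_1(S^2\setminus\pm\{A,B,y\})$ has trivial stabiliser in the outer automorphism group.

To find $\ell$, remove from $\Sigma$ an arc joining $p$ to $q$ in $\operatorname{int}D\setminus(\Delta_A\cup\Delta_B)$, and its antipode. The fundamental group of the remaining surface is free of rank $5$. It maps isomorphically onto both groups in (L2). Take an element $f$ with both winding numbers nonzero. Translates of a set of density zero have density zero, so Fact 2 gives $u$ such that $u,uf,uf^2$ all satisfy (L2). At least one of these three satisfies (L1).

Define
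$$U_\beta=r(\ell^\beta)\,\tau .$$
After fixing lifts of generators of $\mathcal B$, Lemma 4.1 computes a word for $U_\beta$ from a word for $\beta$.

Suppose that $\beta^{-1}\beta'\in H$, and let $\gamma$ be its lift given by the mechanism. Then $c(\gamma)$ commutes with $\tau$, so $c(\gamma)^{-1}U_\beta\,c(\gamma)=U_{\beta'}$. This proves one direction of Theorem C.

## 5. Every conjugator gives a run

Suppose that
$$g^{-1}U_\beta\,g=U_{\beta'}$$
for an arbitrary $g\in G$. We must show that $\beta^{-1}\beta'\in H$. Applying $\operatorname{res}_{O,\,S\setminus O}$, we may assume $k=4$. Then $r_{ij}=a_{ijx0}$, the element $E_J$ is the product of $a_{J0}$ and $a_{Jx}$, and $\tau=\prod_{J\in\mathcal F}a_{Jw_J}$.

For $f\in G$, let $\#_f(m)\in\mathbb Z/2$ be the number of occurrences of $a_m$ in a word for $f$. It is well defined. For distinct $i,j,l\in P\cup\{x\}$, put
$$\chi_f(ijl)=[ijl]\,(-1)^{\#_f(ijl0)} .$$
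For $y\in Y$, define $\kappa(f,y)$ by
$$\kappa_i(f,y)=\chi_f(ABx)\,\chi_f(iyx)\qquad(i=A,B).$$
Given a word for $g$, let $\mu_y(g)\in L$ be the product of the elements $e_{\kappa(f,y)}$ over the occurrences of $a_{ABy0}$, where $f$ is the prefix preceding the occurrence.

### 5.1. The conjugator determines the paths of $p$ and $q$

**Lemma 5.1.** *For $y=p,q$, the element $\mu_y(g)$ does not depend on the word chosen for $g$, and it equals $\rho_y(\beta^{-1}\beta')$.*

*Proof.* Apply $\operatorname{res}_{\{0\},\{A,B,y,x\}}$. Its target is $\Gamma\cong G_4^3$. Write $d=a_{ABy}$, and let $a,b,c$ be the three generators containing $x$. We first recall the structure of $\Gamma$ from [FKM].

Let $W$ be the free product of the three groups $\langle a\rangle,\langle b\rangle,\langle c\rangle$ of order two. Let
$$K=\ker\bigl(W\to(\mathbb Z/2)^3/\langle(1,1,1)\rangle\bigr).$$
Its Schreier graph is the complete graph on four vertices, so $K$ is free on $abc,bca,cab$. Relation (R3) says exactly that $d$ inverts these three elements. Hence
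$$\Gamma=W*_K(K\rtimes\langle d\rangle),\qquad K\trianglelefteq\Gamma,\qquad \Gamma/K=(\mathbb Z/2)^2*\langle d\rangle\cong L\rtimes(\mathbb Z/2)^2 .$$
The label $\kappa(f,y)$ records exactly the image of $f$ in $(\mathbb Z/2)^2$. With the corresponding labelling of the four conjugates of $d$, the element $\mu_y(g)$ is the $L$-component of the image of $g$ in $\Gamma/K$. So it is well defined.

Let $F=\ker(W\to(\mathbb Z/2)^3)$. It equals $K\cap[\Gamma,\Gamma]$, so it is normal in $\Gamma$. We claim that its centraliser $C_\Gamma(F)$ is trivial.

Let $K'$ be the analogue of $K$ with the roles of $a$ and $d$ exchanged. The group $W$ maps onto $\Gamma/K'\cong(\mathbb Z/2)^2*\mathbb Z/2$. So the image of $F$ has finite index there, and hence has trivial centraliser. Thus $C_\Gamma(F)\le K'$. Now $C_\Gamma(F)$ and $F\cap K'$ are commuting normal subgroups of the nonabelian free group $K'$. The second contains $(bc)^2\ne1$. Therefore $C_\Gamma(F)=1$.

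The circles $AB,Ay,By$ cut the sphere into eight triangles, whose dual graph is the Cayley graph of $(\mathbb Z/2)^3$. So reading crossings identifies $\pi_1(S^2\setminus\pm\{A,B,y\})$ with $F$. Under this identification the image of $U_1$ is the class of $\ell$.

By (L2), an element of $\Gamma$ centralising this image acts on $F$ by an inner automorphism. Since $C_\Gamma(F)=1$, it lies in $F$. The image of $U_\beta$ is conjugate to that of $U_1$ by Lemma 4.1, so its centraliser also lies in $F\le K$.

Let $\gamma$ be any lift of $\beta^{-1}\beta'$. In $\Gamma$, both $g$ and $c(\gamma)$ conjugate the image of $U_\beta$ to that of $U_{\beta'}$. So they agree modulo $K$, and $\mu_y(g)=\mu_y(c(\gamma))$.

Along $c(\gamma)$, the values $\chi_f$ are the actual signs of the determinants. By (2), $\kappa(f,y)$ is then the label of the arc crossed by $y$. Hence $\mu_y(c(\gamma))=\rho_y(\beta^{-1}\beta')$. ∎

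### 5.2. Constraints on the occurrences of one generator

We use homomorphisms to the infinite dihedral group $D_\infty=\langle\sigma,\sigma'\mid\sigma^2,\sigma'^2\rangle$. Take a pair $I\subset S$, distinct indices $u,z,z'\notin I$, and reflections $t_1,t_2,t_3\in D_\infty$. Define
$$\psi_u\colon\quad a_{Iuz}\mapsto t_1,\qquad a_{Iuz'}\mapsto t_2,\qquad a_{Izz'}\mapsto t_3,\tag{9}$$
and send all other generators to $1$. This is a homomorphism: restrict to $G_3^2$ and use that a product of three reflections is a reflection.

One case will be used twice. Let $i\in\{A,B\}$, and let $u,z\in P\setminus\{i\}$ be distinct. Take $I=\{i,0\}$, $z'=x$ and $(t_1,t_2,t_3)=(\sigma,\sigma,\sigma')$. Then $\psi_u$ kills $\tau$ and records the crossings of a loop with the circles $iu$ and $iz$.

One positive turn about the axis $\mathbb Rv_i$, starting at $x$, reads $(\sigma\sigma')^{2}$ if it meets the circle $iu$ first. Otherwise it reads $(\sigma\sigma')^{-2}$. The first case occurs exactly when $[ixu][iuz][ixz]=1$. To check this, note that the product is unchanged by negating $v_u$ or $v_z$, so one may assume $[ixu]=[ixz]=1$.

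Conjugation by a reflection inverts $\sigma\sigma'$. So for every $f\in G$,
$$\psi_u(f^{-1}U_\beta f)=(\sigma\sigma')^{\,2\nu_i(\ell)\,\chi_f(ixu)\,\chi_f(iuz)\,\chi_f(ixz)}.\tag{10}$$
The right side does not depend on $\beta$.

**Lemma 5.2.** *For each $4$-subset $m\subset P\cup\{0\}$, the element $g$ is represented by a word $g_m$ with the following properties.*

*(a) If $m$ contains a frozen triple, then $a_m$ does not occur in $g_m$.*

*(b) Let $m=ABy0$, and let $f$ be the prefix preceding an occurrence of $a_m$ in $g_m$. If $i\in\{A,B\}$, $z\in Y\setminus\{y\}$ and $iyz$ is frozen, then*
$$[ABz]\,(-1)^{\#_f(ABz0)+\#_f(AByz)}\,[iyz]=\kappa_i(f,y).\tag{11}$$

*Proof.* Let $V\le G$ be generated by all generators other than $a_m$. Let $C\le V$ be generated by the generators far from $a_m$, together with the products
$$\prod_{j\in m}a_{(m\setminus j)\cup v}\qquad(v\notin m),$$
taken in all orders. The element $a_m$ commutes with the first kind of generator and inverts the second kind. So it normalises $C$.

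Every defining relation of $G$ holds in the amalgam $V*_C(C\rtimes\langle a_m\rangle)$. The natural maps between this amalgam and $G$ are therefore mutually inverse:
$$G=V*_C(C\rtimes\langle a_m\rangle).$$
This requires no knowledge of presentations of $V$ or $C$.

Every letter of $U_\beta$ and $U_{\beta'}$ contains $x$ or some $w_J$, so both elements lie in $V$. Thus $U_\beta$ fixes the vertices $V$ and $gV$ of the Bass–Serre tree, and every edge between them. Reading this geodesic gives a word
$$g_m=v_0\,a_m\,v_1\cdots a_m\,v_t$$
for $g$, where the $v_j$ are words without $a_m$. Each prefix $f$ preceding an occurrence of $a_m$ satisfies
$$f^{-1}U_\beta f\in C.\tag{12}$$

*Proof of (a).* Let $J\subset m$ be frozen, and pick $j\in J$. Consider the homomorphism $G\to\mathbb Z/2$ given by
$$\#(J\cup w_J)+\#((m\setminus j)\cup w_J).$$
It vanishes on the generators of $C$ and equals $1$ on $U_\beta$. So (12) is impossible, and $t=0$.

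*Proof of (b).* Suppose that $m=I\cup\{u,u'\}$ and $z,z'\notin m$. Then the homomorphisms $\psi_u$ and $\psi_{u'}$ of (9) agree on $C$. Indeed, both send the products with $v=z$ to $t_1$, the products with $v=z'$ to $t_2$, and $a_{Izz'}$ to $t_3$. Both kill the other generators of $C$. So (12) gives
$$\psi_u(f^{-1}U_\beta f)=\psi_{u'}(f^{-1}U_\beta f).\tag{13}$$
Let $\{i,i'\}=\{A,B\}$. We use (13) twice.

First take $I=\{i,0\}$, $\{u,u'\}=\{i',y\}$ and $z'=x$, with the reflections used in (10). By (10) and (L1),
$$\chi_f(ixi')\,\chi_f(ii'z)=\chi_f(ixy)\,\chi_f(iyz).$$
Since $\chi_f$ is alternating, this says
$$\chi_f(ABz)\,\chi_f(iyz)=\kappa_i(f,y).\tag{14}$$

Next take $I=\{i,y\}$, $\{u,u'\}=\{i',0\}$, $z'=w_{iyz}$ and $(t_1,t_2,t_3)=(\sigma,\sigma',\sigma')$. Both homomorphisms send $U_\beta$ to $\sigma'$. The centraliser of $\sigma'$ is $\{1,\sigma'\}$. So by (13), the elements $\psi_{i'}(f)$ and $\psi_0(f)$ contain the same number of letters $\sigma$ modulo $2$. That is,
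$$\#_f(AByz)=\#_f(iyz0).$$
Substituting this into (14) gives (11). ∎

**Lemma 5.3.** *For every $y\in Y$, we have $\#_g(ABy0)=0$.*

*Proof.* Apply (10) to $g^{-1}U_\beta g$ and to $U_{\beta'}$. By (L1), for $i\in\{A,B\}$ and distinct $u,z\in P\setminus\{i\}$,
$$\#_g(iux0)+\#_g(iuz0)+\#_g(izx0)=0 .$$
Let $\{i,i'\}=\{A,B\}$, and let $y,z\in Y$ be distinct. Summing over the three pairs in $\{i',y,z\}$ gives
$$\#_g(ABy0)+\#_g(ABz0)=\#_g(iyz0).$$
By Lemma 5.2(a), $\#_g(J0)=0$ for every frozen $J$. So $\#_g(ABy0)$ is constant along the edges of the connected graph in (M2), and it vanishes at $y=o$. ∎

### 5.3. Assembling the run

The words $g_m$ depend on $m$. To satisfy their constraints simultaneously, we pass to a group with $k=2$.

Apply $\operatorname{res}_{\{A,B\},\,Y\cup\{0\}}$, and write $b_{uv}$ for the image of $a_{ABuv}$. Define the *index* of an occurrence of $b_{uv}$ in a word to be the function
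$$z\longmapsto \#b_{uz}+\#b_{vz}\pmod 2\qquad(z\ne u,v),$$
where letters are counted in the prefix preceding the occurrence.

Far commutations and reversals preserve the index of every occurrence. They also preserve the order of the occurrences of each fixed letter. Deleting a square removes two adjacent occurrences with equal index and changes no other index.

Let $W_0$ be a shortest word for the image of $g$. Fact 1, in the form given in [M2], allows any prescribed shortest word as the target. So $W_0$ is obtained by these moves from the image of each $g_m$. In particular, every occurrence of $b_{uv}$ in $W_0$ has the same index as some occurrence of $b_{uv}$ in the image of $g_{ABuv}$.

By Lemma 5.2(a), the word $W_0$ contains

- no letter $b_{yz}$ with $Ayz$ or $Byz$ frozen, and
- no letter $b_{y0}$ with $ABy$ frozen.

Start at the initial state, read $W_0$, and change $s_y$ at each occurrence of $b_{y0}$. We claim that this is a run.

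Consider an occurrence of $b_{y0}$ with index $\iota$. Choose an occurrence with the same index in $g_{ABy0}$, with prefix $f$, and label the step by $\kappa(f,y)$. Suppose that $iyz$ is frozen. Then $b_{yz}$ does not occur in $W_0$, so the current state has $s_z=[ABz](-1)^{\iota(z)}$. Equation (11) becomes
$$s_z[iyz]=\kappa_i(f,y),$$
which is rule (3). So we have a run, and it is closed by Lemma 5.3.

For $y=p,q$, property (M3) and equation (11) express the label as a function of the index alone:
$$\kappa_i=[ABy^i]\,(-1)^{\iota(y^i)}\,[iyy^i].$$
The product of the corresponding elements $e_\kappa$ over the occurrences of $b_{y0}$ is unchanged by the moves of Fact 1. For the image of $g_{ABy0}$, this product is $\mu_y(g)$. For $W_0$, it is the $y$-coordinate of the output. By Lemma 5.1, the output of the run is therefore
$$(\mu_p(g),\mu_q(g))=\rho(\beta^{-1}\beta').$$

By (M4), this lies in $\rho(H)$. Since $\ker\rho\le H$, we conclude that $\beta^{-1}\beta'\in H$. This proves Theorem C. ∎

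## 6. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* Take $U=U_1$. By Theorem C, the element $U_\beta$ is conjugate to $U$ exactly when $\beta\in H$. This is undecidable by Proposition 2.1. ∎

*Proof of Corollary B.* Suppose that complexity is computable, and let $c_0$ be the complexity of the class of $U_1$. Only finitely many conjugacy classes have complexity at most $c_0$. Choose $\beta_1=1,\beta_2,\dots,\beta_t$ so that the elements $U_{\beta_j}$ represent, without repetition, those among these classes that contain some $U_\beta$.

Given $\beta$, compute the complexity of the class of $U_\beta$. If it exceeds $c_0$, then $\beta\notin H$. Otherwise $U_\beta$ is conjugate to exactly one $U_{\beta_j}$. We find this $j$ by enumerating conjugators and consequences of the relations. Then $\beta\in H$ exactly when $j=1$. This decides membership in $H$, a contradiction, and proves (1).

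A computable complete invariant with decidable equality would decide conjugacy, which proves (2). CAT(0) groups, biautomatic groups and finitely presented conjugacy separable groups all have decidable conjugacy problem, which proves (3). ∎
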